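\documentclass[a4paper,11pt]{amsart}

\usepackage[british]{babel}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{microtype}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
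\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Jac}{\operatorname{Jac}}

\title{Discontinuities determine the minimal essential spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piecewise smooth maps of arbitrary dimension are studied.
With no assumption on the images of the discontinuities, a lower bound is proved for the essential spectral radius of the transfer operator on every Banach space embedded in \(L^\infty\) or in \(BV\).
For expanding surface maps in general position, in particular for almost every piecewise affine one, the bound is shown to equal the infimum over all spaces embedded in both.
In higher dimension the same is shown for almost every piecewise affine map under a bunching condition.
Two examples demonstrate that a map can fail to be Markov and still have arbitrarily small essential spectrum.
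\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

For a smooth expanding map the essential spectrum of the transfer operator can be made as small as one likes by a suitable choice of Banach space.
Correlations are then described by resonances to any precision.
Discontinuities usually spoil this.
How small can the essential spectrum be made when they are present?

For interval maps this was answered by Butterley, Canestrari and Jain~\cite{BCJ}.
They proved a lower bound, valid for all spaces embedded in \(L^\infty\) which contain the piecewise smooth functions, and they constructed spaces which approach it.
Butterley and Smania~\cite{BS} later treated spaces on the interval which contain unbounded functions.
On surfaces, Butterley, Canestrari and Castorrini~\cite{BCC} proved a lower bound for spaces embedded in \(L^\infty\) or \(BV\), provided that the map has a \emph{proper discontinuity}.
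This is a curve whose images avoid those of the other discontinuities and along which the weight satisfies a compatibility condition.
Their bound is governed by the least favourable point of the curve, and they showed it to be sharp for one affine family.
They asked whether such a bound exists in any dimension and whether one holds for every expanding surface map which is not Markov~\cite[Questions 4 and 1]{BCC}.

In the opposite direction there are many upper bounds on fixed spaces such as \(BV\) or Sobolev spaces (see~\cite{Cowieson,Thomine,BC} and references within).
Markov extensions were used in higher dimension by Buzzi~\cite{Buzzi99}, by Buzzi and Maume-Deschamps~\cite{BM} and, for affine maps, by Buzzi and Keller~\cite{BK}.
In the first two of these works the pressure of the boundary plays a central role.

Here we remove the proper discontinuity assumption and the restriction on dimension (Theorem~\ref{thm:lower}).
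The resulting bound is never smaller than that of~\cite{BCC} and, in the \(BV\) case, the infimum along the discontinuity is replaced by an integral.
We then show that it is the exact answer for expanding surface maps in general position, whatever the smooth weight (Theorem~\ref{thm:exact}).
Almost every piecewise affine map is in general position, and for these maps exactness persists in any dimension under a bunching condition (Theorem~\ref{thm:affine}).
Finally, the answer to \cite[Question 1]{BCC} is negative, because jumps can cancel (Theorem~\ref{thm:counter}).
An unconditional dichotomy does hold for integer weights (Proposition~\ref{prop:integer}).

The following matters are not settled by this work.

\begin{question}[a single reference norm]
The formula on surfaces concerns spaces embedded in both \(L^\infty\) and \(BV\).
It also covers \(BV\) alone when the \(BV\) bound is the larger of the two.
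What is the infimum in the remaining cases?
\end{question}

\begin{question}[typical maps]
Can the bunching condition be dropped when \(d\ge3\)?
Is general position typical among nonlinear maps?
\end{question}

The definitions and results are in Section~\ref{sec:results} and the assumptions are discussed in Section~\ref{sec:discuss}.
Section~\ref{sec:abstract} characterises the infimum in abstract terms.
This is used for the lower bound in Section~\ref{sec:jumps} and for the upper bound in Section~\ref{sec:tower}.
The two are compared in Section~\ref{sec:growth}.
Section~\ref{sec:examples} treats the affine maps and the counterexamples.

\section{Settings and results}
\label{sec:results}

Let \(\cM\) be a compact Riemannian manifold of dimension \(d\ge2\), possibly with boundary and corners.
Let \(\{\omega_a\}_{a\in\cA}\) be finitely many disjoint Lipschitz domains in the interior of \(\cM\), with piecewise \(\cC^1\) boundaries and dense union, and put \(\Gamma=\bigcup_a\partial\omega_a\).
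A map \(\cF\) is \emph{piecewise non-singular} if each \(\cF|_{\omega_a}\) extends to a \(\cC^1\) embedding \(F_a:\overline{\omega_a}\to\cM\).
A \emph{weight} is a complex function \(\varphi\) such that each \(\varphi|_{\omega_a}\) has a nowhere vanishing \(\cC^1\) extension \(\varphi^a\) to \(\overline{\omega_a}\).
The transfer operator
\[
    \cL h(y)=\sum_{x\notin\Gamma,\ \cF x=y}\varphi(x)h(x)
\]
is bounded on \(L^\infty\) and on \(BV\).
We write \(\varphi_n=\prod_{j=0}^{n-1}\varphi\circ\cF^j\), \(c=\inf\abs{\varphi}>0\) and \(\fA=\operatorname{span}\bigcup_{n\ge0}\cL^n\cC^\infty(\cM)\).

\begin{definition}[minimal essential spectral radius]
Let \(X\) be \(L^\infty\), \(BV\) or \(L^\infty\cap BV\).
We denote by \(\rho(X)\) the infimum of the essential spectral radius of \(\cL:\fB\to\fB\) over all Banach spaces \(\fB\) which contain \(\cC^\infty(\cM)\), embed continuously in \(X\), and on which \(\cL\) is bounded.
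\end{definition}

Let \(Jh(y)=\abs{h^+(y)-h^-(y)}\) if \(y\) is an approximate jump point of \(h\), and let \(Jh(y)=0\) otherwise.
Integrals over hypersurfaces, and of \(Jh\), are with respect to the Hausdorff measure \(\cH^{d-1}\).
We have \cite[\S\S3.6--3.9]{AFP}
\begin{equation}
    \label{eq:jump-norm}
    \sup Jh\le2\norm{h}_{L^\infty},\qquad \int Jh\le\norm{h}_{BV}.
\end{equation}
For \(g\in\cC^\infty(\cM)\) let \(U_n(g)\) be the set of interior points at which each of \(g,\cL g,\dots,\cL^{n-1}g\) has an approximate limit.
A jump of \(\cL^ng\) in \(U_n(g)\) is thus one which appears for the first time.
The growth rates of such jumps are
\[
    \Theta_{BV}=\sup_g\limsup_{n\to\infty}\Big(\int_{U_n(g)}J\cL^ng\Big)^{\frac1n},
    \quad
    \Theta_{L^\infty}=\sup_g\limsup_{n\to\infty}\Big(\sup_{U_n(g)}J\cL^ng\Big)^{\frac1n}.
\]

To express these geometrically we need some notation.
For a word \(w=a_0\cdots a_{n-1}\) of length \(\abs{w}=n\) let
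\[
    Z_w=\{x:\cF^jx\in\omega_{a_j},\ 0\le j<n\},\quad
    D_w=\cF^nZ_w,\quad
    \Phi(w)=\sup_{Z_w}\abs{\varphi_n},
\]
with \(Z_\emptyset=\cM\) and \(\sup\emptyset=0\).
Note that \(\Phi(ww')\le\Phi(w)\Phi(w')\).
Let \(\Sigma\) be the \emph{disjoint} union of the hypersurfaces \(\Sigma_a=F_a(\partial\omega_a)\).
Let \(\Sigma^n\) be the relatively open set of \(x\in\Sigma\) such that \(x,\dots,\cF^{n-1}x\notin\Gamma\), and let \(\Gamma_{n+1}=\cF^n\Sigma^n\subset\cM\).
For \(\abs{w}=n\ge1\), the map \(\cF^n:Z_w\to D_w\) is a diffeomorphism which sends \(D_a\cap Z_w\) to \(D_{aw}\).
Consequently
\begin{equation}
    \label{eq:boundary}
    D_{aw}\subset D_w,\qquad \partial D_{aw}\cap D_w=\cF^n(\Sigma_a\cap Z_w),
\end{equation}
and, by induction, \(\partial D_w\subset\Gamma_1\cup\dots\cup\Gamma_{\abs{w}}\).

\begin{definition}[free points]
\label{def:free}
Let \(n\ge1\), \(x\in\Sigma^n\) and \(y=\cF^nx\).
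Each point of \(\Sigma^n\) which is sent to \(y\) lies in some \(\Sigma_a\cap Z_w\), and so corresponds to a domain \(D_{aw}\) with \(y\) in its boundary.
We say that \(x\) is \emph{free} if:
\begin{itemize}
    \item \(y\notin\Gamma_1\cup\dots\cup\Gamma_n\);
    \item these domains have \(\cC^1\) boundary near \(y\), with the same outer normal at \(y\);
    \item either there is only one of them or \(\varphi>0\).
\end{itemize}
The set of free points is denoted by \(\Sigma^n_*\).
\end{definition}

Let \(I_n=\int_{\Sigma^n}\abs{\varphi_n}\Jac(\cF^n|_\Sigma)\) and
\begin{equation}
    \label{eq:Lambda}
    \Lambda_1=\limsup_{n\to\infty}I_n^{\frac1n},\qquad
    \Lambda_\infty=\limsup_{n\to\infty}\Big(\sup_{\Sigma^n}\abs{\varphi_n}\Big)^{\frac1n}.
\end{equation}
Define \(\Lambda_1^*\), \(\Lambda_\infty^*\) in the same way with \(\Sigma^n_*\) in place of \(\Sigma^n\).

\begin{theorem}
\label{thm:lower}
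For every piecewise non-singular map, in any dimension, and every weight,
\[
    \rho(BV)\ge\Theta_{BV}\ge\Lambda_1^*,\qquad
    \rho(L^\infty)\ge\Theta_{L^\infty}\ge\Lambda_\infty^*.
\]
\end{theorem}

For upper bounds more is needed.
We say that \(\cF\) is \emph{regular expanding} if the \(F_a\) are \(\cC^\infty\), \(\norm{DF_a^{-1}}\le\kappa<1\), \(\max_{\abs{w}=n}\operatorname{diam}Z_w\to0\), and each \(D_w\) is a finite union of Lipschitz domains.
A weight is \emph{smooth} if the \(\varphi^a\) are \(\cC^\infty\).
Since cylinders shrink and each \(\log\abs{\varphi^a}\) is uniformly continuous,
\begin{equation}
    \label{eq:distortion}
    \Phi(w)\le e^{o(n)}\inf_{Z_w}\abs{\varphi_n}\quad\text{uniformly over \(\abs{w}=n\)}.
\end{equation}
Let \(V(N)\) be the largest number of indices \(0\le j<N\) with \(x_j\in\Gamma\), over all sequences such that \(x_j\in\overline{\omega_{a_j}}\) and \(x_{j+1}=F_{a_j}x_j\).
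When \(d=2\), a \emph{piece of generation \(n\)} is a curve \(W=\cF^nU\), where \(U\) is a connected component of some \(\Sigma_a\cap Z_w\) with \(\abs{w}=n\).
Its length is denoted by \(\abs{W}\).

\begin{definition}[general position]
A surface map, with its weight, is in \emph{general position} if the following are satisfied:
\begin{enumerate}[label=(G-\arabic*)]
    \item\label{it:G1} For all \(n\ge1\), almost every point of \(\Sigma^{n+1}\) belongs to \(\Sigma^n_*\);
    \item\label{it:G2} \(V(N)/N\to0\) as \(N\to\infty\);
    \item\label{it:G3} There is \(K\ge1\) such that, for every piece \(W\), the set \(W\setminus\Gamma\) has at most \(K(1+\abs{W})\) connected components.
\end{enumerate}
\end{definition}

The first two conditions make sense in any dimension.
Our main result is that Theorem~\ref{thm:lower} cannot be improved.

\begin{theorem}
\label{thm:exact}
Let \(\cF\) be a regular expanding surface map with a smooth weight, in general position. Then
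\[
    \rho(L^\infty\cap BV)=\max(\Lambda_1,\Lambda_\infty).
\]
If \(\Lambda_\infty\le\Lambda_1\) then also \(\rho(BV)=\Lambda_1\).
\end{theorem}

Next fix a partition of \(\cM=[0,1]^d\) into finitely many convex polytopes \(P_i\), and consider the maps
\begin{equation}
    \label{eq:affine}
    \cF x=A_ix+b_i\bmod\bZ^d,\quad x\in P_i,\qquad \kappa=\max_i\norm{A_i^{-1}}<1.
\end{equation}
The letters are the pairs \(a=(i,m)\), \(m\in\bZ^d\), with branch \(F_ax=A_ix+b_i-m\), for which \(\omega_a=\operatorname{int}P_i\cap F_a^{-1}(0,1)^d\) is non-empty.
Write \(F_w\) for the affine map of \(\bR^d\) obtained by composing the branches along \(w\), and put
\[
    \theta_j=\limsup_{n\to\infty}\Big(\max_{\abs{w}=n}\Phi(w)\norm{{\wedge^j}DF_w}\Big)^{\frac1n}.
\]

\begin{theorem}
\label{thm:affine}
For Lebesgue almost every choice of the \((A_i,b_i)\) in \eqref{eq:affine}, the following hold for all smooth weights.\footnote{The lower bounds use only the observable \(g=1\). The conclusions are therefore the same if \eqref{eq:affine} is viewed as a map of \(\bT^d\) and \(\fB\) is only required to contain \(\cC^\infty(\bT^d)\).}
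\begin{enumerate}[label=(\roman*)]
    \item If \(d=2\) then \(\cF\) is in general position and so \(\rho(L^\infty\cap BV)=\max(\Lambda_1,\Lambda_\infty)\).
    \item In any dimension, \(\Lambda_1\le\rho(BV)\le\rho(L^\infty\cap BV)\le\max(\Lambda_1,\theta_{d-2})\).
    \item If \(\varphi=\abs{\det D\cF}^{-1}\) and \(\max_i\norm{A_i}\le\kappa^{-2}\) then \(\rho(BV)=\Lambda_1\).
\end{enumerate}
\end{theorem}

Some assumption which rules out cancellation is unavoidable.

\begin{theorem}
\label{thm:counter}
There are piecewise affine expanding maps of \(\bT^2\) which are not Markov and for which \(\rho(L^\infty\cap BV)=0\):
\begin{enumerate}[label=(\roman*)]
    \item one with the weight \(\abs{\det D\cF}^{-1}\);
    \item one with a smooth weight of modulus \(1\), and a discontinuity which satisfies all the conditions of \cite[Definition 2.1]{BCC} except \emph{(A-1)}.
\end{enumerate}
\end{theorem}

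Theorem~\ref{thm:exact} follows from Theorem~\ref{thm:lower} and three propositions.
The first describes \(\rho(X)\) with no reference to a choice of Banach space.

\begin{proposition}
\label{prop:abs}
For \(r>0\) let \(X_r=\{h\in X:\norm{\cL^nh}_X=O(r^n)\}\).
Then \(\rho(X)\) is the infimum of those \(r\) for which \(\fA\cap X_r\) has finite codimension in \(\fA\).
\end{proposition}
\noindent
This is proved in Section~\ref{sec:abstract}.
Call \(aw\) a \emph{boundary word} if \(\Sigma_a\cap Z_w\ne\emptyset\), and let
\[
    \beta_n=\sum_{\substack{b\text{ boundary word}\\ \abs{b}=n}}\Phi(b),\qquad
    \Pi=\limsup_{n\to\infty}\beta_n^{\frac1n}.
\]
The number \(\log\Pi\) is a version of the boundary pressure of~\cite{BM}.

\begin{proposition}
\label{prop:upper}
For a regular expanding map in any dimension and a smooth weight, \(\rho(L^\infty)\le\Pi\) and \(\rho(L^\infty\cap BV)\le\max(\Pi,\Lambda_1)\).
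\end{proposition}

\begin{proposition}
\label{prop:growth}
For a regular expanding surface map which satisfies \ref{it:G2} and \ref{it:G3}, \(\Pi\le\max(\Lambda_1,\Lambda_\infty)\).
\end{proposition}
\noindent
These two are proved in Sections~\ref{sec:tower} and~\ref{sec:growth}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
On \(\Sigma^{n+1}\) the functions appearing in \eqref{eq:Lambda} at times \(n\) and \(n+1\) are continuous and uniformly comparable.
Sets of full measure are dense in \(\Sigma^{n+1}\).
Hence, in any dimension,
\begin{equation}
    \label{eq:star}
    \text{\ref{it:G1} implies that \(\Lambda_1^*=\Lambda_1\) and \(\Lambda_\infty^*=\Lambda_\infty\).}
\end{equation}
By Theorem~\ref{thm:lower} and Propositions~\ref{prop:upper} and~\ref{prop:growth},
\[
    \max(\Lambda_1,\Lambda_\infty)\le\max\big(\rho(BV),\rho(L^\infty)\big)\le\rho(L^\infty\cap BV)\le\max(\Lambda_1,\Lambda_\infty).
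\]
The last claim follows since \(\Lambda_1\le\rho(BV)\le\rho(L^\infty\cap BV)\).
\end{proof}

\begin{remark}[the physical weight]
\label{rem:SRB}
If \(\varphi=\abs{\det D\cF}^{-1}\) and \(\nu\) is the unit normal of \(\Sigma\), the integrand of \(I_n\) equals \(\abs{(D\cF^n)^{-\top}\nu}\).
The \(BV\) bound of~\cite{BCC} uses the infimum of this function along a curve.
The classical upper bound on the space \(BV\) itself uses the supremum of \(\norm{(D\cF^n)^{-1}}\) over \(\cM\).
Theorem~\ref{thm:affine}(iii) shows that the optimal value is given by the mean over the discontinuity.
\end{remark}

\section{Discussion of the assumptions}
\label{sec:discuss}

\subsection*{Proper discontinuities}

The proof that \(\rho(BV)\ge\Theta_{BV}\) and \(\rho(L^\infty)\ge\Theta_{L^\infty}\) makes no use of the partition, so it applies verbatim in the setting of~\cite{BCC}.
We check that it contains the main theorem of that paper, using the notation found there.

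\begin{lemma}
If \(\gamma\) is a proper discontinuity then \(\Theta_{BV}\ge\Lambda_{BV}(\cF,\varphi,\gamma)\) and \(\Theta_{L^\infty}\ge\Lambda_{L^\infty}(\cF,\varphi,\gamma)\).
\end{lemma}

\begin{proof}
Suppose that \(\gamma_k\cap\Gamma_j\) has positive length for some \(1<j<k\).
By (A-3) so does \(\gamma_{k-1}\cap\Gamma_{j-1}\).
Repeating this contradicts (A-2), which also excludes \(j=1\).
Since \(\cL^jg\) is continuous off \(\Gamma_1\cup\dots\cup\Gamma_j\), almost every point of \(\gamma_k\) lies in \(U_k(g)\), for every smooth \(g\).

In \cite[\S5]{BCC} functionals \(\ell_k\) are defined by integrating the signed jump along \(\gamma_k\) against a function \(\alpha_k\).
It is shown there that \(\ell_k(\cL^kg)=1\) for some smooth \(g\) and all \(k\).
It is also shown that \(\sup\abs{\alpha_k}\) and \(\int_{\gamma_k}\abs{\alpha_k}\) grow at rates at most \(\Lambda_{BV}^{-1}\) and \(\Lambda_{L^\infty}^{-1}\) respectively.
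The lemma follows from \(1\le\int_{\gamma_k}\abs{\alpha_k}\,J\cL^kg\).
\end{proof}

\subsection*{Assumption \ref{it:G1}}

This assumption prevents jumps from cancelling.
For a positive weight it allows overlaps, provided that they occur at the same time and from the same side.
Much less is needed merely for a positive lower bound: by Theorem~\ref{thm:lower}, \(\rho(L^\infty)\ge c\) as soon as there are free points for infinitely many \(n\).
For some weights arithmetic limits the cancellation, and one obtains a dichotomy with no geometric assumption at all.
The argument is that of Borel's theorem on power series with integer coefficients~\cite{Borel}.

\begin{proposition}
\label{prop:integer}
Let \(\cF\) be piecewise non-singular, in any dimension, and suppose that \(q\varphi\) is integer valued for some \(q>0\).
Then either the functions \(\cL^n1\), \(n\ge0\), span a finite-dimensional space, or \(\rho(L^\infty)\ge1/q\).
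\end{proposition}

This covers \(\varphi=1\), and also the physical weight of any piecewise affine map with rational Jacobians.

\begin{proof}
By scaling we may take \(q=1\).
Suppose that \(\rho(L^\infty)<r<1\) and let \(h_n=\cL^n1\).
These functions are integer valued and bounded by \(R^n\) for some \(R\ge1\).
By Proposition~\ref{prop:abs} there is a monic polynomial \(P\), of degree \(m\) say, with \(\norm{\cL^nP(\cL)1}_{L^\infty}=O(r^n)\).
Fix \(l>m\) with \(R^mr^{l-m}<1\).
For points \(y_0,\dots,y_{l-1}\) outside a fixed null set consider the integer \(\det(h_{n+i}(y_j))_{0\le i,j<l}\).
Row operations replace each row \(i\ge m\) by the values of \(\cL^{n+i-m}P(\cL)1\).
The determinant is therefore \(O(R^{mn}r^{(l-m)n})\), uniformly in the points, and so it vanishes identically for large \(n\).
Hence \(h_n,\dots,h_{n+l-1}\) are linearly dependent, and the span of the whole orbit is finite-dimensional.
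\end{proof}

\subsection*{Assumptions \ref{it:G2}, \ref{it:G3}}

These are complexity conditions of the kind familiar from billiards~\cite[Chapter 5]{CM}.
They are used only in Proposition~\ref{prop:growth}, to compare the number of pieces with their length.
Without them, for a regular expanding map and smooth weight satisfying \ref{it:G1}, we still know that \(\rho(L^\infty\cap BV)\) lies between \(\max(\Lambda_1,\Lambda_\infty)\) and \(\max(\Lambda_1,\Pi)\).

\section{Essential spectrum: an abstract result}
\label{sec:abstract}

Here we prove Proposition~\ref{prop:abs}.
Let \(\fB\) be a space as in the definition of \(\rho(X)\), so that \(\fA\subset\fB\).
Let \(r\) exceed the essential spectral radius of \(\cL\) on \(\fB\).
Removing finitely many generalised eigenspaces leaves a closed invariant subspace \(\fB'\), of finite codimension, on which the spectral radius is less than \(r\).
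Since \(\fB\) embeds continuously in \(X\), we have \(\fA\cap\fB'\subset X_r\).
Hence \(\fA\cap X_r\) has finite codimension in \(\fA\).

Conversely, suppose that \(\fA=(\fA\cap X_r)\oplus E\) with \(E\) finite-dimensional.
With the norm \(\sup_{n\ge0}r^{-n}\norm{\cL^nh}_X\), the space \(X_r\) is a Banach space embedded in \(X\), and on it \(\cL\) has norm at most \(r\).
Let \(\fB=X_r\oplus E\), with the sum norm.
This space contains \(\fA\) and embeds in \(X\).
It is invariant because \(\cL E\subset\fA\).
On \(\fB\) the operator \(\cL\) differs by a finite rank operator from one of norm at most \(r\), and so its essential spectral radius is at most \(r\).
\qed

\section{Jumps}
\label{sec:jumps}

In this section we prove Theorem~\ref{thm:lower}.
The idea of detecting essential spectrum through jumps is from~\cite{BCJ,BCC}.
In place of the eigenfunctionals constructed there we use monic polynomials in \(\cL\), in the spirit of~\cite{Halmos}.

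\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
Let \(X\) be \(BV\) or \(L^\infty\), let \(r>\rho(X)\) and let \(g\in\cC^\infty(\cM)\).
By Proposition~\ref{prop:abs} the functions \(\cL^jg\) are linearly dependent modulo \(X_r\).
So there is a monic polynomial \(P\), of degree \(m\) say, with \(P(\cL)g\in X_r\).
For \(n\ge m\) put \(h_n=\cL^{n-m}P(\cL)g\), so that \(\norm{h_n}_X=O(r^n)\).
The difference \(h_n-\cL^ng\) is a linear combination of \(g,\dots,\cL^{n-1}g\).
It therefore has an approximate limit at each point of \(U_n(g)\), and \(Jh_n=J\cL^ng\) on this set.
By \eqref{eq:jump-norm} we conclude that \(\Theta_X\le r\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
We take \(g=1\) and use the formula
\[
    \cL^j1=\sum_{\abs{w}=j}\mathbf 1_{D_w}\cdot\varphi_j\circ(\cF^j|_{Z_w})^{-1}.
\]
Let \(y\in\cF^n\Sigma^n_*\), and observe that every point of \(\Sigma^n\) sent to \(y\) is free.
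Since \(y\notin\Gamma_1\cup\dots\cup\Gamma_n\), it lies on no \(\partial D_w\) with \(\abs{w}\le n\).
Hence \(y\in U_{n+1}(1)\).
By \eqref{eq:boundary}, the only terms of \(\cL^{n+1}1\) which are discontinuous at \(y\) are those with words \(aw\) such that \(y=\cF^nx\) for some \(x\in\Sigma_a\cap Z_w\).
Such a term tends to \(\varphi^a(F_a^{-1}x)\varphi_n(x)\) from inside \(D_{aw}\) and vanishes outside.
By Definition~\ref{def:free} these contributions do not cancel, and so
\[
    J\cL^{n+1}1(y)\ge c\sum_{x\in\Sigma^n_*,\ \cF^nx=y}\abs{\varphi_n(x)}.
\]
Taking the supremum over \(y\) gives \(\Theta_{L^\infty}\ge\Lambda_\infty^*\).
Integrating, with the area formula, gives \(\Theta_{BV}\ge\Lambda_1^*\).
\end{proof}

\section{A Markov extension}
\label{sec:tower}

In this section we prove Proposition~\ref{prop:upper}.
We follow Hofbauer~\cite{Hofbauer} in forgetting the part of an itinerary which no longer affects its domain, and Buzzi~\cite{Buzzi99} in cutting what remains into boundary words.
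On each level of the extension we place \(\cC^k\) functions, with \(k\) large.
We use the following consequence of Hennion's theorem~\cite{Hennion}.
Suppose that an operator \(L\) on a Banach space is also bounded for a second norm \(\norm{\cdot}_*\), in which the unit ball is totally bounded.
If \(\norm{Lu}\le\sigma\norm{u}+C\norm{u}_*\) for all \(u\), then the essential spectral radius of \(L\) is at most \(\sigma\).

Fix \(\Pi<r<s<t\), and then \(N\ge1\) such that
\begin{equation}
    \label{eq:N}
    \sum_{m>N}\beta_mr^{-m}\le\tfrac12.
\end{equation}
An integer \(k\ge2\) will be chosen later.
Constants denoted by \(C\) do not depend on \(k\), whereas \(C_k\) may.
For an open set \(D\) let \(\cC^k(D)\) be the space of \(\cC^k\) functions for which \(\norm{u}_k=\sum_{j\le k}\sup_D\abs{\nabla^ju}\) is finite.
Tensors are measured in the operator norm.
For \(u\in\cC^k(D_v)\) and \(\abs{w}=n\), let \(\cL_wu=(\varphi_nu)\circ(\cF^n|_{Z_w})^{-1}\), a function on \(D_{vw}\).

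\begin{lemma}
\label{lem:derivatives}
If \(\abs{v}=N\), \(\abs{w}=n\) and \(u\in\cC^k(D_v)\) then
\[
    \begin{aligned}
        \norm{\cL_wu}_{k-1}&\le C_k\Phi(vw)\norm{u}_{k-1},\\
        \norm{\cL_wu}_k&\le\Phi(vw)\big(C\kappa^{kn}\norm{u}_k+C_k\norm{u}_{k-1}\big).
    \end{aligned}
\]
\end{lemma}

\begin{proof}
Let \(x\in D_v\cap Z_w\) and let \(u_i\) be the image of \(u\) under the first \(i\) letters of \(w\).
Put \(m_j(i)=\abs{\nabla^ju_i(\cF^ix)}/\abs{\varphi_i(x)}\) for \(j\le k\).
Since \(\abs{\varphi}\ge c\), the chain and Leibniz rules give
\[
    m_j(i+1)\le\kappa^jm_j(i)+C_k\sum_{l<j}m_l(i).
\]
By induction on \(j\), summing a geometric series when \(j\ge1\), we obtain \(m_j(n)\le\kappa^{jn}m_j(0)+C_k\sum_{l<j}m_l(0)\).
Finally \(\abs{\varphi_n(x)}\le c^{-N}\Phi(vw)\).
\end{proof}

Call a word \emph{deep} if it has a suffix which is a boundary word of length greater than \(N\).
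By \eqref{eq:boundary}, if \(aw\) is not a boundary word then \(D_{aw}\) is open and closed in \(D_w\).
Thus, if \(\abs{w}\ge N\) and \(w\) is not deep, \(D_w\) is open and closed in \(D_{v'}\), where \(v'\) consists of the last \(N\) letters of \(w\).
In this case extension by zero embeds \(\cC^k(D_w)\) isometrically in \(\cC^k(D_{v'})\).

For \(\abs{v}=N\) let \(\cE_n(v)\) be the set of words \(w\) of length \(n\) such that \(vw'\) is deep for every non-empty prefix \(w'\) of \(w\).
In particular \(\cE_0(v)\) consists of the empty word.

\begin{lemma}
\label{lem:excursions}
For all \(n\ge0\), \(\sum_{\abs{v}=N}\sum_{w\in\cE_n(v)}\Phi(vw)\le Cr^n\).
\end{lemma}

\begin{proof}
Let \(w\in\cE_n(v)\).
Remove from the end of \(vw\) a boundary word of length greater than \(N\), and repeat for as long as the remainder is longer than \(v\).
This is possible because each such remainder is deep.
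We obtain \(vw=v_0b_1\cdots b_p\), where \(\abs{v_0}\le N\) and the \(b_i\) are boundary words of length greater than \(N\).
By submultiplicativity and \eqref{eq:N}, the sum in the statement, multiplied by \(r^{-N-n}\), is at most \(\sum_{\abs{v_0}\le N}r^{-\abs{v_0}}\Phi(v_0)\sum_{p\ge0}2^{-p}\).
\end{proof}

Let \(Y=\bigoplus_{\abs{v}=N}\cC^k(D_v)\), with \(\norm{u}_j=\sum_v\norm{u_v}_j\).
For \(u\in Y\) define a function on \(\cM\) by
\[
    E_nu=\sum_{\abs{v}=N}\ \sum_{w\in\cE_n(v)}\mathbf 1_{D_{vw}}\cL_wu_v.
\]
Define \(R_nu\in Y\) as the sum of the terms \(\cL_{wa}u_v\) for which \(w\in\cE_n(v)\) and \(vwa\) is not deep.
Each term is extended by zero and placed in the component indexed by the last \(N\) letters of \(vwa\).
Splitting the one-letter extensions of \(vw\) according to whether they are deep, we see that
\begin{equation}
    \label{eq:renewal}
    \cL E_n=E_{n+1}+E_0R_n.
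\end{equation}
Let \(\nabla\) now denote the gradient defined almost everywhere.
Lemmas~\ref{lem:derivatives} and~\ref{lem:excursions} imply that
\begin{equation}
    \label{eq:ER}
    \begin{gathered}
        \norm{E_nu}_{L^\infty}+\norm{\nabla E_nu}_{L^\infty}+\norm{R_nu}_{k-1}\le C_kr^n\norm{u}_{k-1},\\
        \norm{R_nu}_k\le r^n\big(C\kappa^k\norm{u}_k+C_k\norm{u}_{k-1}\big).
    \end{gathered}
\end{equation}

\begin{lemma}
\label{lem:codim}
Let \(\fA_t\) be the space of \(h\in\fA\) such that \(\norm{\cL^nh}_{L^\infty}+\norm{\nabla\cL^nh}_{L^\infty}=O(t^n)\).
Then \(\fA_t\) has finite codimension in \(\fA\).
\end{lemma}

\begin{proof}
Let \(\widehat Y\) be the Banach space of sequences \(\bu=(u^n)_{n\ge0}\) in \(Y\) with finite norm \(\norm{\bu}=\sum_ns^n\norm{u^n}_k\), and let \(\norm{\bu}_*=\sum_nr^n\norm{u^n}_{k-1}\).
Each \(D_v\) is a finite union of Lipschitz domains, so \(\cC^k(D_v)\) embeds compactly in \(\cC^{k-1}(D_v)\).
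As \(r<s\), the unit ball of \(\widehat Y\) is totally bounded for \(\norm{\cdot}_*\).
Define
\[
    \widehat\cL\bu=\Big(\sum_nR_nu^n,\ u^0,\ u^1,\ \dots\Big).
\]
By \eqref{eq:ER} this operator is bounded for \(\norm{\cdot}_*\), and
\[
    \norm{\widehat\cL\bu}\le(s+C\kappa^k)\norm{\bu}+C_k\norm{\bu}_*.
\]
Choose \(k\) such that \(s+C\kappa^k<t\).
By Hennion's theorem there is a subspace \(\widehat Y'\) of finite codimension on which \(\norm{\widehat\cL^n\bu}=O(t^n)\).

The finitely supported sequences form an invariant subspace \(\widehat Y_0\).
On it define \(\pi\bu=\sum_nE_nu^n\).
Then \(\pi\widehat\cL=\cL\pi\) by \eqref{eq:renewal}, and \(\norm{\pi\bu}_{L^\infty}+\norm{\nabla\pi\bu}_{L^\infty}\le C_k\norm{\bu}\) by \eqref{eq:ER}.
For smooth \(g\) we have \(\cL^Ng=E_0u\), where \(u_v=\varphi_Ng\circ(\cF^N|_{Z_v})^{-1}\), the whole product \(\varphi_Ng\) being composed with the inverse branch.
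Hence \(\cL^N\fA\subset\pi\widehat Y_0\).
The subspace \(\pi(\widehat Y_0\cap\widehat Y')\) has finite codimension in \(\pi\widehat Y_0\).
Its preimage under \(\cL^N:\fA\to\pi\widehat Y_0\) therefore has finite codimension in \(\fA\), and it is contained in \(\fA_t\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Since \(t>\Pi\) was arbitrary, Lemma~\ref{lem:codim} and Proposition~\ref{prop:abs} give \(\rho(L^\infty)\le\Pi\).
Suppose in addition that \(t>\Lambda_1\).
It suffices to show that \(\norm{\cL^nh}_{BV}=O(t^n)\) for all \(h\in\fA_t\).

Each element of \(\fA\) is \(\cC^1\) off a closed set of finite \(\cH^{d-1}\) measure, so its derivative has no Cantor part \cite[Proposition 3.92]{AFP}.
The absolutely continuous part is controlled by the definition of \(\fA_t\), and it remains to bound \(\int J\cL^nh\).
Let
\[
    j_m(y)=\sum_{x\in\Sigma^m,\ \cF^mx=y}\abs{\varphi_m(x)},
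\]
so that \(\int j_m=I_m\) by the area formula.
A jump of \(\cL f\) is either transported from a jump of \(f\) outside \(\Gamma\) or created on some \(\Sigma_a\).
Thus, for \(f\in\fA\) and \(\cH^{d-1}\)-almost every \(y\),
\[
    J\cL f(y)\le\sum_{x\notin\Gamma,\ \cF x=y}\abs{\varphi(x)}Jf(x)+C\norm{f}_{L^\infty}j_0(y).
\]
The operator given by the first term sends \(j_m\) to \(j_{m+1}\).
Iterating from smooth functions shows that \(Jh\le C_h\sum_{m\le m_h}j_m\) for some \(C_h\) and \(m_h\).
Iterating from \(h\) then gives
\[
    \int J\cL^nh\le C_h\sum_{m\le m_h}I_{n+m}+C\sum_{m<n}\norm{\cL^{n-1-m}h}_{L^\infty}I_m.
\]
This is \(O(t^n)\), since \(\sum_mt^{-m}I_m<\infty\).
\end{proof}

\section{Growth of the discontinuities}
\label{sec:growth}

In this section we prove Proposition~\ref{prop:growth}.
As in the growth lemmas for billiards~\cite[Chapter 5]{CM}, pieces are grouped by their most recent long ancestor.
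The additional observation is that the itinerary of a short piece is made up of few boundary words.

A piece \(W\) comes with its word \(w\), and we write \(\Phi(W)=\Phi(w)\).
Its \emph{children} are the images of the components of \(W\setminus\Gamma\).
Every piece of generation \(n+1\) is a child of a unique piece of generation \(n\).
We say that \(W\) \emph{touches} if \(\overline W\cap\Gamma\ne\emptyset\).
A piece which does not touch has a single child, which is longer.

Fix \(r>\max(\Lambda_1,\Lambda_\infty)\).
By \eqref{eq:distortion} there is \(C_0\ge1\) such that, for all \(n\) and all boundary words \(b\),
\begin{equation}
    \label{eq:C0}
    \sum_{W\text{ of generation }n}\Phi(W)\abs{W}\le C_0r^n,\qquad \Phi(b)\le C_0r^{\abs{b}}.
\end{equation}

Fix \(N\).
There is \(\delta\in(0,1)\), smaller than the length of each piece of generation \(0\), with the following property.
Among at most \(N\) consecutive members of a line of descent, all shorter than \(\delta\), at most \(V(N)\) touch.
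If not, let \(\delta\to0\) and pass to a subsequence along which the letters and the positions of the touching members are constant and each member shrinks to a point.
The limit points contradict the definition of \(V(N)\).

Consider a line of descent \(W_0,\dots,W_n\), with \(W_{i+1}\subset\cF(W_i\cap\omega_{a_i})\).
Let \(j\) be the last index for which \(\abs{W_j}\ge\delta\).
If \(j<n\) then \(W_j\) touches.
Let \(j=i_0<i_1<\dots<i_q<n\) be the indices in \([j,n)\) of the touching members, and put \(i_{q+1}=n\).
By the choice of \(\delta\),
\[
    q\le p:=V(N)(n/N+1).
\]

\begin{lemma}
Each block \(a_{i_l}\cdots a_{i_{l+1}-1}\) is a boundary word.
\end{lemma}

\begin{proof}
Write \(i=i_l\) and \(a=a_i\).
Then \(W_{i+1}=\cF U\) for a component \(U\) of \(W_i\cap\omega_a\).
If \(\overline U\) were contained in \(\omega_a\) then \(U\) would be open and closed in \(W_i\), hence equal to \(W_i\), and this piece would not touch.
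So \(\overline{W_{i+1}}\) contains a point \(x\in\Sigma_a\).
For \(i<m<i_{l+1}\) we have \(\overline{W_m}\subset\omega_{a_m}\) and \(\cF\overline{W_m}=\overline{W_{m+1}}\).
Therefore \(x\in Z_{a_{i+1}\cdots a_{i_{l+1}-1}}\).
\end{proof}

By the lemma and \eqref{eq:C0}, \(\Phi(W_n)\le\Phi(W_j)C_0^{p+1}r^{n-j}\).
Now fix \(j\) and \(W_j\), and count the possible \(W_n\).
By \ref{it:G3} the piece \(W_j\) has at most \(K(1+\abs{W_j})\) children.
After that, each line of descent branches at most \(p\) times, into at most \(2K\) pieces each time.
So there are at most \(K(1+\delta^{-1})\abs{W_j}(2K)^p\) possibilities.
Summing over \(W_j\) and \(j\), and using \eqref{eq:C0} again,
\[
    \sum_{W\text{ of generation }n}\Phi(W)\le K(1+\delta^{-1})C_0^2\,(n+1)\,r^n(2KC_0)^p.
\]
Every boundary word of length \(n+1\) gives rise to its own piece of generation \(n\), so \(\beta_{n+1}\) is at most \(\sup\abs{\varphi}\) times the left hand side.
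Hence \(\Pi\le r(2KC_0)^{V(N)/N}\).
Neither \(K\) nor \(C_0\) depends on \(N\), and so \ref{it:G2} implies that \(\Pi\le r\).
\qed

\section{Examples}
\label{sec:examples}

\subsection{Piecewise affine maps}
\label{sec:affine}

Here we prove Theorem~\ref{thm:affine}.
For the maps \eqref{eq:affine} the sets \(Z_w\) and \(D_w\) are convex and \(\operatorname{diam}Z_w\le\kappa^{\abs{w}}\sqrt d\).
These maps are therefore regular expanding.
Let \(\cP\) be the finite set of hyperplanes which contain a facet of some \(P_i\).
It includes those which bound the cube, and so
\begin{equation}
    \label{eq:facets}
    x\in\partial\omega_a\quad\text{implies that \(x\) or \(F_ax\) lies in \(\textstyle\bigcup\cP\)}.
\end{equation}
In the next lemma the words, possibly empty, are formed from arbitrary pairs \((i,m)\), and \(H,H',H_l\in\cP\).

\begin{lemma}
\label{lem:generic}
For almost every choice of the \((A_i,b_i)\):
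\begin{enumerate}[label=(\alph*)]
    \item \(F_wH\ne F_{w'}H'\) whenever \(w\ne w'\);
    \item \(\bigcap_{l=0}^dF_{w_l}^{-1}H_l=\emptyset\) whenever \(w_0,\dots,w_d\) have distinct lengths.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many cases, so we may fix the words and the hyperplanes.

(a) Equality is an algebraic condition on the parameters.
Either it holds on a null set or it holds for all \(b_i\) and all invertible \(A_i\).
Suppose the latter, and write \(w=(i_1,m_1)\cdots(i_n,m_n)\), with primes for \(w'\).
Taking every \(A_i=\lambda I\) shows that \(H\) and \(H'\) are parallel, say \(H=\{\ell=s\}\) and \(H'=\{\ell=s'\}\).
In this case
\[
    F_wH=\Big\{\ell=\lambda^ns+\sum_{j=1}^n\lambda^{n-j}\ell(b_{i_j}-m_j)\Big\}.
\]
Comparing the terms which contain the \(b_i\), as polynomials in \(\lambda\), gives \(n=n'\) and \(i_j=i_j'\) for all \(j\).
Now take every \(A_i=A\).
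Then \(F_w^{-1}F_{w'}\) is the translation by \(\sum_jA^{-j}(m_j-m_j')\), and so \(\sum_j\ell(A^{-j}(m_j-m_j'))=s-s'\) for all invertible \(A\).
The terms are homogeneous in \(A\) of distinct negative degrees, so each vanishes identically.
As \(A^{-j}\) ranges over a neighbourhood of the identity, \(m_j=m_j'\).
Thus \(w=w'\).

(b) Let \(n_l=\abs{w_l}\) and let \(\ell_l\) be a linear form which defines the direction of \(H_l\).
A common point solves \(d+1\) affine equations in \(d\) unknowns, so their augmented determinant vanishes.
It suffices to show that this polynomial in the parameters is non-zero.
Take every \(A_i=A\) and every \(b_i=(I-A)z\).
In the unknown \(x-z\) the equations have rows \((\ell_l\circ A^{n_l},\ \ell_l(z)+e_l)\), where \(e_l\) does not depend on \(z\).
The part of the determinant which is linear in \(z\) is \(\det(\ell_l\circ A^{n_l},\ \ell_l(z))\).
Choose \(z\) and a basis of \(\bR^d\) such that no \(\ell_l\) vanishes on any of these \(d+1\) vectors.
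Let \(A\) be diagonal in this basis, with entries \(\mu_1,\dots,\mu_d\).
The terms in the expansion of the determinant are non-zero multiples of the monomials \(\prod_j\mu_j^{n_{\sigma(j)}}\), where \(\sigma:\{1,\dots,d\}\to\{0,\dots,d\}\) is injective.
These monomials are distinct, so the determinant is non-zero.
\end{proof}

Fix parameters as in the lemma.

\textbf{\ref{it:G1}:}
Let \(x\in\Sigma^{n+1}\) lie in the relative interior of a facet, and suppose that \(x\notin\Sigma^n_*\).
Then \(y=\cF^nx=\cF^mx'\) for some \(m\le n\) and \(x'\in\Sigma^m\) with \((m,x')\ne(n,x)\).
Neither \(x\) nor \(x'\) lies in \(\Gamma\), which contains \(\partial\cM\).
Hence both are images of points on the boundary of some \(P_i\), and \(y\in F_wH\cap F_{w'}H'\) with \(w\ne w'\).
By (a) such points form a null set.

\textbf{\ref{it:G2}:}
By (b), a sequence as in the definition of \(V(N)\) meets \(\bigcup\cP\) at most \(d\) times.
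By \eqref{eq:facets}, \(V(N)\le2d\).

\textbf{\ref{it:G3}:}
If \(d=2\), each piece is a union of a bounded number of segments.
Each segment meets each of the convex sets \(\omega_a\) in a connected set.

This proves (i).
For (ii) we replace Proposition~\ref{prop:growth} by an induction on dimension, related to the estimate of boundary entropy in~\cite{Buzzi97}.

\begin{lemma}
\label{lem:thin}
\(\Pi\le\max(\Lambda_1,\theta_{d-2})\).
\end{lemma}

\begin{proof}
For a convex set \(E\subset\cM\) of dimension at most \(j\), let \(E_w=F_w(E\cap\overline{Z_w})\) and
\[
    c_n(E)=\sum_{\abs{w}=n,\ E_w\ne\emptyset}\Phi(w),\qquad
    v_n(E)=\sum_{\abs{w}=n}\Phi(w)\cH^j(E_w).
\]
Let \(Q_j(n)\) be the supremum of \(c_n(E)\) over all such \(E\).
We have
\begin{equation}
    \label{eq:split}
    c_{n+N}(E)\le\sum_{\abs{w}=n,\ E_w\ne\emptyset}\Phi(w)\,c_N(E_w),
\end{equation}
so \(Q_j\) is submultiplicative and \(q_j=\lim_nQ_j(n)^{1/n}\) exists.

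Let \(j\ge1\) and fix \(N\).
There is \(\delta>0\) such that \(c_N(E)\le Q_{j-1}(N)\) whenever \(E\) is convex, \(\dim E\le j\) and \(\cH^j(E)<\delta\).
Otherwise there would be a sequence of such sets, with volume tending to zero, all meeting the same closed cylinders, of total weight greater than \(Q_{j-1}(N)\).
A limit in the Hausdorff metric would be a convex set of dimension less than \(j\) which meets all these cylinders, and this is impossible.
Separating the terms of \eqref{eq:split} according to whether \(\cH^j(E_w)<\delta\) gives
\begin{equation}
    \label{eq:recursion}
    c_{n+N}(E)\le Q_{j-1}(N)\,c_n(E)+\delta^{-1}Q_j(N)\,v_n(E).
\end{equation}
Letting \(N\to\infty\), the growth rate of \(c_n\) is at most the larger of \(q_{j-1}\) and the growth rate of \(v_n\).
The same is true of their suprema over \(E\).

The itinerary of a point is ambiguous only when it visits \(\Gamma\).
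So each point lies in at most \((\#\cA)^{2d}\) closed cylinders of a given length.
It follows that \(q_0\le\theta_0\) and that \(\sup_Ev_n(E)\) grows at rate at most \(\theta_j\).
Since the branches expand, \(\theta_{j-1}\le\theta_j\), and by induction \(q_j\le\theta_j\).

Finally let \(j=d-1\) and let \(E\) be a facet of some \(D_a\).
Inequality \eqref{eq:recursion} remains valid, with the same proof, if \(c_n(E)\) and \(v_n(E)\) are defined using \(Z_w\) instead of \(\overline{Z_w}\).
With this definition \(\beta_{n+1}\le\sup\abs{\varphi}\sum_Ec_n(E)\), and \(v_n(E)\le e^{o(n)}I_n\) by \eqref{eq:distortion}.
Hence \(\Pi\le\max(q_{d-2},\Lambda_1)\).
\end{proof}

Claim (ii) follows from Theorem~\ref{thm:lower}, \eqref{eq:star}, Proposition~\ref{prop:upper} and Lemma~\ref{lem:thin}.
For (iii), the identity \(\norm{{\wedge^{d-2}}A}=\abs{\det A}\,\norm{{\wedge^2}A^{-1}}\) shows that \(\theta_{d-2}\le\kappa^2\).
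By (a) with \(w'\) empty, and \eqref{eq:facets}, the image of almost every point of \(\partial P_i\) never visits \(\Gamma\).
So \(\cH^{d-1}(\Sigma^n)\) is bounded away from zero.
By the formula in Remark~\ref{rem:SRB}, \(\Lambda_1\ge1/\max_i\norm{A_i}\ge\kappa^2\), and (iii) follows from (ii).
\qed

\subsection{Matching}
\label{sec:matching}

Here we prove Theorem~\ref{thm:counter}(i).
The mechanism, known as matching, is well studied for interval maps (see~\cite{BCK}).
Let \(\beta=(1+\sqrt5)/2\), choose \(\alpha\in(0,\beta^{-2})\) outside \(\bQ(\beta)\), and let \(Tx=\beta x+\alpha\bmod1\) for \(x\in[0,1)\).
On \(\bT^2\) define
\[
    \cF(x,y)=(Tx,2y),\qquad\varphi=\abs{\det D\cF}^{-1}=\tfrac1{2\beta}.
\]
The one-sided limits of \(T\) at \(0\) are \(p=\alpha\) and \(q=\alpha+\beta^{-1}\), and \(0<p<q<1\).
Since \(\beta(q-p)=1\), we have \(Tp=Tq\).
The points \(T^np\in\alpha(1+\beta+\dots+\beta^n)+\bZ[\beta]\) are distinct.
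The images of the discontinuity thus contain infinitely many disjoint circles.
These cannot all lie in the boundary of a finite Markov partition, which has finite length (cf.~\cite[Lemma 3.2]{BCC}).

The circles \(\{p\}\times\bT\) and \(\{q\}\times\bT\) cut the torus into two annuli.
For \(k\ge1\) let \(\fB_k\) be the space of functions which are \(\cC^k\) up to the boundary on each annulus and satisfy the following condition: each partial derivative of order at most \(k\) has opposite signed jumps at \((p,y)\) and \((q,y)\), for all \(y\).
With the piecewise \(\cC^k\) norm this is a Banach space which contains \(\cC^\infty(\bT^2)\) and embeds in \(L^\infty\cap BV\).

Let \(h\in\fB_k\).
The jumps of \(h\) and of its derivatives on the two circles are carried to \(\{Tp\}\times\bT\) with the same derivative and the same weight, and so they cancel.
New jumps are created on \(\{p\}\times\bT\) by the end \(x=0^+\) and on \(\{q\}\times\bT\) by the end \(x=1^-\).
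They are opposite, because \(h\) is \(\cC^k\) across \(x=0\).
Hence \(\cL\fB_k\subset\fB_k\).
Every point has at most four preimages, so
\[
    \norm{\cL h}_k\le2\beta^{-k-1}\norm{h}_k+C_k\norm{h}_{k-1}.
\]
By Hennion's theorem the essential spectral radius on \(\fB_k\) is at most \(2\beta^{-k-1}\), which tends to zero.
\qed

\subsection{An oscillating weight}
\label{sec:oscillating}

The previous example relies on the observables being smooth across the discontinuity, as is the convention in~\cite{BCC}.
The next one proves Theorem~\ref{thm:counter}(ii) and works equally for observables which are smooth only on \([0,1]\times\bT\).
By~\cite{BCJ}, for such observables it has no one-dimensional analogue.
Let
\[
    \cF(x,y)=(\tfrac32x\bmod1,\ 3y),\qquad\varphi(x,y)=e^{2\pi iy}.
\]
The side \(x=0^+\) of the discontinuity is fixed.
The \(k\)-th image of the side \(x=1^-\) is \(\{a_k\}\times\bT\), where \(a_k\) has denominator exactly \(2^k\).
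So the \(a_k\) are distinct and non-zero.
It follows that \(\cF\) is not Markov and that conditions (A-0), (A-2) and (A-3) of~\cite{BCC} hold for this side.

Write a smooth function as \(g=\sum_{m\in\bZ}g_m(x)e^{2\pi imy}\).
We have \(\varphi_n=e^{2\pi is_ny}\), where \(s_n=(3^n-1)/2\).
Summing over the \(3^n\) preimages of \(y\) shows that \(\cL^n\) annihilates the \(m\)-th term unless \(3^n\) divides \(m+s_n\).
In particular it annihilates all terms with \(\abs{m}<s_n\).
In \(X=L^\infty\cap BV\), the sum of the remaining terms has norm \(O(3^{-kn})\) for every \(k\).
Therefore \(\norm{\cL^ng}_X=O(\norm{\cL}_X^n3^{-kn})\) for every \(k\).
Thus \(\fA\subset X_r\) for all \(r>0\), and \(\rho(X)=0\) by Proposition~\ref{prop:abs}.
\qed

\end{document}
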